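\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conv}{Convention}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\mcl}{\mathcal L}
\newcommand{\ml}{\bar{\mathcal L}}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\cl}{\mathfrak c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}

\title{Approximation of Ruelle resonances of Anosov maps by Ulam's method on random partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Ulam's method recovers the leading Ruelle resonances, their spectral projections and the SRB measure of every smooth Anosov diffeomorphism of a torus. No smoothing and no Markov partition is used. The cells are the Voronoi cells of a random net, chosen without reference to the map, and the method is applied to a fixed, sufficiently high iterate. Outside an explicit disc, (i) every resonance is found, with its multiplicity and at a polynomial rate, and (ii) there are no spurious eigenvalues. For nearly linear maps of the two-torus, the radius of the disc is close to the inverse square root of the expansion. On square grids the statement is false, however high the iterate.
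\end{abstract}

\maketitle

\section{Introduction}

Ulam's method \cite{Ulam} replaces a dynamical system by a finite Markov chain. The phase space is cut into small cells, and one records what fraction of each cell is sent to each other cell. The stationary vector of this matrix serves as a proxy for the physical measure. The next eigenvalues and their eigenvectors are used to estimate mixing rates and to locate almost-invariant sets \cite{DJ}. The basic theoretical question is whether these spectral data belong to the system or to the discretization.

Much is known for piecewise expanding maps. Li \cite{Li} proved convergence of the invariant density, and \cite{BK,KL} treat the other isolated eigenvalues. Froyland, Gonz\'alez-Tokman and Quas \cite{FGQ} obtained convergence of random invariant densities under general ergodic driving; see \cite{Crimmins} for hyperbolic Oseledets splittings. Such arguments rest on a Lasota-Yorke inequality that is uniform in the mesh. In \cite{FGQ} it is obtained by bounding conditional expectations on a fractional Sobolev space and requiring the expansion to beat the bound, if necessary by projecting only after several iterates.

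For Anosov maps the isolated eigenvalues, called Ruelle resonances, are defined on anisotropic spaces of distributions \cite{BKL,GL}. Conditional expectations do not respect the anisotropy, and spurious eigenvalues appear already for linear automorphisms \cite{BK,BKL}. The published convergence theorems known to us therefore modify the scheme. Froyland \cite{Froyland} uses Markov partitions. Dellnitz and Junge \cite{DJ} and Blank, Keller and Liverani \cite{BKL} add noise on a scale much larger than the cells. Crimmins and Froyland \cite{CF} use weighted Fourier modes instead of cells. The behaviour of the pure Ulam scheme is among the open questions of \cite{BKL}.

We show that the pure scheme works for every smooth Anosov map of a torus once the regular grid is given up. As in \cite{FGQ}, we allow a fixed number of iterates between projections. We obtain the whole spectrum outside an explicit disc, and not only its top part.

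Our proof uses no Lasota-Yorke inequality for the Ulam operator. When the partition is random and translation invariant in law, the \emph{mean} of the Ulam operator is a small additive-noise perturbation of the transfer operator, to which the work of Gou\"ezel and Liverani \cite{GL} applies. The fluctuation about the mean is not small in norm, and we control it through a Fredholm determinant. The strategy of bounding the second moment of a characteristic polynomial, and then identifying it from low-order traces, comes from random matrix theory: see Bordenave, Chafa\"{\i} and Garc\'{\i}a-Zelada \cite{BCG}, who build on \cite{BZ}, and Coste \cite{Coste}. In \cite{BCG,Coste} the entries are independent and the mean has rank at most one. Here the entries are dependent, the mean has infinite rank, and we also obtain eigenvectors.

\subsection{Statement of the main results}
Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\T^d$, with splitting $E^u\oplus E^s$, and let $J^u_n=|\det Df^n|_{E^u}|$. Take any $\lambda,\Lambda,J>1$ such that, for some $C$ and all $n\ge0$,
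\begin{equation}\label{eq:rates}
\|Df^{n}|_{E^s}\|,\ \|Df^{-n}|_{E^u}\|\le C\lambda^{-n},\qquad
\|Df^{\pm n}\|\le C\Lambda^n,\qquad J^u_n\ge C^{-1}J^n,
\end{equation}
and set
\[
\rho=J^{-\frac{\log\lambda}{2\log\Lambda}}.
\]
The resonances of $f$ are the isolated eigenvalues of its transfer operator on the spaces of \cite{GL}. Equivalently, they are the reciprocals of the poles of the functions $\sum_n w^n\int u\cdot v\circ f^n$ with $u,v$ smooth. The Ulam matrix of $f^m$ for a partition into cells $B$ is
\[
P(B,B')=\vol(B\cap f^{-m}B')/\vol(B).
\]
In Theorems A and B the partition is the Voronoi tessellation of the random $\ep$-net described in \S\ref{S:Ulam}. The precise statements are Theorems~\ref{thm:main} and~\ref{thm:grid}.

\medskip
\textbf{Theorem A:} \textit{(Convergence of eigenvalues).}
Suppose $r\in(\rho,1)$ is not the modulus of a resonance. For every sufficiently large $m$ there is $\gamma>0$ such that, for small $\ep$, the following holds with probability at least $1-\ep^\gamma$. The eigenvalues of $P$ of modulus at least $r^m$ are in bijection, counting multiplicities, with the numbers $z^m$, where $z$ runs over the resonances with $|z|>r$. Each eigenvalue is within $\ep^\gamma$ of its partner.

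\medskip
\textbf{Theorem B:} \textit{(Convergence of spectral projections).}
In the setting of Theorem A, the associated spectral projections converge weakly, in probability and at a polynomial rate. In particular, the stationary distribution of $P$ converges to the SRB measure of $f$.

\medskip
\textbf{Theorem C:} \textit{(Failure on square grids).}
Let $f$ be a hyperbolic automorphism of $\T^2$, so that $1$ is its only resonance. For every sufficiently large $m$, there is a sequence of square grids with mesh tending to zero along which the second eigenvalue of $P$ tends to $1$ in modulus.

\medskip
The iterate $m$ stays fixed as $\ep\to0$. By the Borel-Cantelli lemma, the convergence in Theorems A and B is almost sure along $\ep=2^{-j}$.

For an automorphism of $\T^2$ one has $\rho=\lambda^{-1/2}$. A row of $P$ then has about $\lambda^m$ entries of size $\lambda^{-m}$, so $\rho^m$ is the radius one expects for the bulk of a random matrix with such rows. We expect $\rho$ to be optimal in this case, but we do not prove it. Nor do we treat small values of $m$, or time-dependent maps.

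\subsection{Structure of the paper}
In \S\ref{S:abstract} we list the hypotheses on the partition and prove an abstract bound for determinants, Theorem~\ref{thm:det}, in which no dynamics appears. In \S\ref{S:examples} we apply it to Anosov maps, treat square grids, and give explicit maps with non-trivial resonances in the range of Theorem A. The longer verifications are collected in \S\ref{S:tech}.

\section{A stability result}\label{S:abstract}

\subsection{Preliminaries}
We write $\ip hv=\int hv\,d\vol$, and use $\Pb$ and $\Ex$ for probability and expectation over the partition.

For small $\ep>0$, cut $\T^d$ into $\lfloor1/\ep\rfloor^d$ equal cubes, called \textbf{boxes}. They serve only for bookkeeping. Let $\dist(b,b')$ be the $\ell^\infty$ distance between boxes, measured in box units, and put
\[
H(b,b')=e^{-\dist(b,b')}.
\]
Two boxes are \textbf{linked} if their distance is at most $6$. Connectedness of sets of boxes refers to links. Exploring a set one neighbour at a time gives $D=D(d)$ with the following property: for any set $S$ of boxes, at most $D^g$ sets of $g$ boxes contain $S$ and have no component disjoint from $S$. Put $a=7+\log(2D)$.

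A \textbf{cell} is a compact convex set $B$ of positive volume with a marked point, its centre. We write $b(B)$ for the box containing the centre, and $e_B=1_B/\vol B$. For a finite signed measure $\sigma$ on the space of cells, let
\[
\Theta_\sigma h=\int\ip h{1_B}\,e_B\,d\sigma(B).
\]
This is an integral of rank-one orthogonal projections, so it is trace class on $L^2$. Let $R$ be bounded on $L^2$ and put $k(B,B')=\ip{Re_B}{1_{B'}}$. Then $\tr(\Theta_\sigma R)^n$ is the integral of $k(B_1,B_2)\cdots k(B_n,B_1)$ against $\sigma^{\otimes n}$. Hence, by the Plemelj-Smithies formulae \cite{Simon},
\begin{equation}\label{eq:fred}
\det(1-\Theta_\sigma R)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det\big[k(B_i,B_j)\big]_{i,j\le n}\,d\sigma^{\otimes n}.
\end{equation}

\subsection{Setting}
For each small $\ep$, consider a random partition of $\T^d$ into cells, up to null sets. Let $\xi$ be the counting measure of its cells, and let $\xi_b$ be the restriction of $\xi$ to cells centred in $b$. We assume the following, with $K\ge1$ independent of $\ep$.
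\begin{enumerate}
\item[(\textbf{H0})] Each cell has volume at least $\ep^d/K$ and lies within distance $\ep$ of its centre. Each box contains at most $K$ centres.
\item[(\textbf{H1})] The law of $\xi$ is invariant under all translations of $\T^d$.
\item[(\textbf{H2})] There are independent random variables $\omega_b$, one for each box, and random connected sets of boxes $\Gamma_b\ni b$, such that:
\begin{enumerate}[(i)]
\item for every set $\Gamma$, the indicator $1_{\Gamma_b=\Gamma}$ and the measure $1_{\Gamma_b=\Gamma}\,\xi_b$ are functions of the $\omega_{b'}$ with $\dist(b',\Gamma)\le3$;
\item for every set $S$ of boxes, $\Ex\exp\big(a|\bigcup_{b\in S}\Gamma_b|\big)\le K^{|S|}$.
\end{enumerate}
\end{enumerate}
Put $\nu=\Ex\xi$ and $\mu=\xi-\nu$. Then $\mathbb E_\ep:=\Theta_\xi$ is the conditional expectation given the partition, and $Q:=\Theta_\nu$ is its mean.

\begin{lem}\label{lem:Q}
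$Q$ is convolution with a symmetric probability density $q$ supported in the ball of radius $2\ep$. It maps each Sobolev space $H^j$ into $H^{j+1}$ with norm at most $C/\ep$.
\end{lem}
\begin{proof}
The first claim follows from (H0) and (H1). For $n\ne0$, convexity gives $|\hat 1_B(n)|\le C\ep^{d-1}/|n|$. Therefore $\hat q(n)=\int|\hat1_B(n)|^2(\vol B)^{-1}d\nu(B)\le C(\ep|n|)^{-2}$. Also $0\le\hat q\le1$, which gives the second claim.
\end{proof}

\subsection{Stability of determinants}
For a bounded measurable kernel $k$, let $\Delta(k)$ be the series in \eqref{eq:fred} with $\sigma=\mu$. It converges by Hadamard's inequality.

\begin{thm}\label{thm:det}
Assume (H0) and (H2). There is $\delta=\delta(d,K)>0$ with the following property. Let $k$ be a non-random kernel with $|k(B,B')|^2\le M(b(B),b(B'))$, where the non-negative matrix $M$ satisfies
\[
\max_b\sum_{b'}M(b,b')\le\delta\qquad\text{and}\qquad \tr(MH)^j\le\delta^j\quad\text{for all }j\ge1.
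\]
Then $\Ex|\Delta(k)|^2\le2$.
\end{thm}

\begin{proof}
There are three steps.

\smallskip
\textit{(I). Moments of $\mu$.}
Let $b_1,\dots,b_n$ be a list of boxes. Let $t_b$ be the number of times $b$ occurs in it, and write $|t|=n$. Let $g(t)$ be the least size of a set of boxes that contains the list and has total multiplicity at least $2$ on each component ($g(t)=\infty$ if there is none). We claim that, in total variation,
\begin{equation}\label{eq:mom}
\|\Ex\,\mu_{b_1}\otimes\dots\otimes\mu_{b_n}\|\le(2K^2)^ne^{-ag(t)}.
\end{equation}
Write $\mu_b=\sum_\Gamma\mu_{b,\Gamma}$, where $\mu_{b,\Gamma}$ is $1_{\Gamma_b=\Gamma}\,\xi_b$ minus its mean, and expand the product over choices $\Gamma^1,\dots,\Gamma^n$. If some $\Gamma^i$ is at distance more than $6$ from all the others, then the $i$th factor is centred and independent of the rest, so the term vanishes. In every other term $|\bigcup_i\Gamma^i|\ge g(t)$.

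Now $\|\mu_{b,\Gamma}\|\le K(1_{\Gamma_b=\Gamma}+\Pb(\Gamma_b=\Gamma))$. Let $I$ be the set of indices for which the indicator is chosen. The left side of \eqref{eq:mom} is at most
\[
K^ne^{-ag(t)}\sum_{I\subset\{1,\dots,n\}}\Ex\,e^{a|\bigcup_{i\in I}\Gamma_{b_i}|}\prod_{i\notin I}\Ex\,e^{a|\Gamma_{b_i}|},
\]
and (H2) gives \eqref{eq:mom}.

\smallskip
\textit{(II). Reduction to clusters.}
Expand $\Delta(k)\overline{\Delta(k)}$. A term consists of two determinants, of sizes $n$ and $n'$, and a combined list of boxes with multiplicities $t$. Put $y_{b'}=\delta^{-1}\sum_bt_bM(b,b')$, so that $\sum_{b'}y_{b'}\le|t|$. Hadamard's inequality, applied to columns, bounds the product of the two determinants by $\prod_b(\delta y_b)^{t_b/2}$. There are $|t|!/\prod_b t_b!$ lists with given $t$, and $\sum_{n+n'=|t|}1/(n!\,n'!)=2^{|t|}/|t|!$. Thus
\[
\Ex|\Delta(k)|^2\le\sum_t(4K^2\sqrt\delta)^{|t|}e^{-ag(t)}\prod_b\frac{y_b^{t_b/2}}{t_b!}.
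\]
For each $t$ fix a set realizing $g(t)$. Each of its components $G$ carries at least two factors $y^{1/2}$. We bound the product of two of them by $\sum_{b\in G}y_b$. For what remains we use $y^{j/2}/j!\le(y^j/j!)^{1/2}\le e^{y/2}$, and then $\prod_be^{y_b/2}\le e^{|t|/2}$.

Call a pair $\cl=(G,t)$ a \textbf{cluster} if $G$ is connected and $t$ is a multiplicity function on $G$ with $|t|\ge2$. With $\zeta=4K^2\sqrt{e\delta}$, define
\[
z(\cl)=\zeta^{|t|}e^{-a|G|},\qquad
N(\cl,\cl')=\delta^{-1}\sum_{b\in G}\sum_{b'\in G'}t_bM(b,b').
\]
We have shown that
\begin{equation}\label{eq:clusters}
\Ex|\Delta(k)|^2\le\sum_{\Omega}\prod_{\cl'\in\Omega}\Big(z(\cl')\sum_{\cl\in\Omega}N(\cl,\cl')\Big),
\end{equation}
where $\Omega$ runs over finite sets of clusters.

\smallskip
\textit{(III). Summation.}
Choose $\delta$ so that $2e^2\zeta\le1/2$. For fixed $G$ of size $g$, we have $\sum_{|t|\ge2}(e^2\zeta)^{|t|}\le2^g/4$. A connected set containing $b$ and $b'$ has at least $\dist(b,b')/6$ elements. By the choice of $a$,
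\begin{equation}\label{eq:hop}
\sum_{\cl:\ b,b'\in G}z(\cl)\,|t|\,e^{|t|}\le\frac14\sum_{g\ge\max(1,\dist(b,b')/6)}e^{-7g}\le\frac14H(b,b').
\end{equation}
On expanding the product in \eqref{eq:clusters}, each cluster chooses a parent in $\Omega$. The graph of a map from a finite set to itself is a union of cycles with rooted trees attached. By the exponential formula \cite[\S II.5]{FS}, the right side of \eqref{eq:clusters} is at most
\[
\exp\Big(\sum_{j\ge1}\frac1j\sum_{\cl_1,\dots,\cl_j}\ \prod_{i\in\Z/j}V(\cl_i)N(\cl_i,\cl_{i+1})\Big).
\]
Here $V(\cl)$ is the total weight of trees rooted at $\cl$. It is the increasing limit of $V_0=z$ and $V_{h+1}(\cl)=z(\cl)\exp\sum_{\cl'}N(\cl,\cl')V_h(\cl')$.

By the row sum bound and \eqref{eq:hop}, $\sum_{\cl'}N(\cl,\cl')z(\cl')e^{|t'|}\le|t|$. Induction on $h$ gives $V(\cl)\le z(\cl)e^{|t|}$. Using \eqref{eq:hop} once more, the sum over $\cl_1,\dots,\cl_j$ is at most $\tr(\delta^{-1}MH/4)^j\le4^{-j}$. Hence $\Ex|\Delta(k)|^2\le4/3$.
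\end{proof}

\section{Examples}\label{S:examples}

\subsection{Setting: Anosov diffeomorphisms}
Let $f$ satisfy \eqref{eq:rates}, and let $d_u,d_s$ be the dimensions of $E^u,E^s$. Note that $\lambda\le\Lambda$ and $J\le\Lambda^{d_u}$. The map $f$ is transitive \cite{Manning}, so $1$ is a simple resonance and all others lie in the open unit disc \cite{GL}.

We use three standard facts \cite{Bowen,KH}, valid for some $r_0,C>0$.
\begin{enumerate}
\item[(F1)] A pseudo-orbit with jumps at most $r_0$ is shadowed by an orbit, at distance at most $C$ times the largest jump. If the pseudo-orbit is periodic, the orbit can be taken periodic with the same period. The sum of the distances over a period is then at most $C$ times the sum of the jumps.
\item[(F2)] Suppose $|f^tx-f^tx'|\le r_0$ for $0\le t\le T$. Then for these $t$,
\[
|f^tx-f^tx'|\le C\big(|x-x'|+|f^Tx-f^Tx'|\big).
\]
Also $x'$ is within $C|f^Tx-f^Tx'|$ of the local stable manifold of $x$, and $J^u_T(x)\le CJ^u_T(x')$.
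\item[(F3)] Every $(T,r_0/4)$-separated set $Y$ satisfies $\sum_{y\in Y}1/J^u_T(y)\le C$. The set $\Fix f^T$ is $(T,r_0)$-separated.
\end{enumerate}
The bound on sums in (F1) holds because the linearized equation along an orbit has an exponentially decaying Green function. The first part of (F3) is Bowen's volume lemma.

Fix $m\ge1$, let $F=f^m$, and let $\mcl h=(h/|\det DF|)\circ F^{-1}$. The \textbf{Ulam operator} and its mean are
\[
\mcl_\ep=\mathbb E_\ep\mcl,\qquad\ml=Q\mcl .
\]
The non-zero eigenvalues of $\mcl_\ep$ are those of the matrix $P$. By Lemma~\ref{lem:Q}, $\ml$ is an average of the transfer operators of the maps $F+y$ with $|y|\le2\ep$. So the following applies.

\begin{thm}[{\cite[\S2 and Proposition 4.1]{GL}}]\label{thm:GL}
Let $p\ge1$ be an integer, and let $\theta\in(\lambda^{-p},1)$ not be the modulus of a resonance. Let $z_1,\dots,z_{l'}$ be the resonances of modulus greater than $\theta$, listed with multiplicity. There is a Banach space $\mathcal B$, with continuous inclusions $C^p\subset\mathcal B\subset(C^p)'$, on which the spectrum of $\mcl$ in $\{|z|\ge\theta^m\}$ consists of the eigenvalues $z_j^m$. There are $C_m,\gamma_0>0$ such that, for small $\ep$:
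\begin{enumerate}[(i)]
\item the spectrum of $\ml$ on $\mathcal B$ in this region consists of $l'$ eigenvalues $\bar z_j$, and $\bar z_j\to z_j^m$ as $\ep\to0$;
\item if $\bar\Pi$ is their total spectral projection, then $\|\ml^n(1-\bar\Pi)\|_{\mathcal B}\le C_m\theta^{mn}$ for all $n$;
\item for each $z\in\{z_j^m\}$, the spectral projections $\Pi_z$ of $\mcl$ and $\bar\Pi_z$ of $\ml$ for a small disc around $z$ differ by at most $C_m\ep^{\gamma_0}$ as maps $\mathcal B\to(C^{p+1})'$.
\end{enumerate}
\end{thm}

We note two consequences. First, by Lemma~\ref{lem:Q}, a generalized eigenvector of $\ml$ with non-zero eigenvalue is smooth, whether it is taken in $\mathcal B$ or in $L^2$. So the $\bar z_j$ are also the eigenvalues of $\ml$ on $L^2$ in $\{|z|\ge\theta^m\}$, with the same multiplicities. Second, locally uniformly in $w$,
\begin{equation}\label{eq:chi}
\chi(w):=\prod_{j\le l'}(1-w\bar z_j)=\prod_{j\le l'}(1-wz_j^m)+O(\ep^{\gamma_0}).
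\end{equation}
To see this, take a basis $h_i$ of the range of $\Pi_z$ and smooth functions $v_j$ dual to it. By (iii), the matrices $\ip{\bar\Pi_zh_i}{v_j}$ and $\ip{\ml\bar\Pi_zh_i}{v_j}$ differ from their unperturbed versions by $O(\ep^{\gamma_0})$, where we take $\gamma_0\le1$.

\subsection{The Ulam scheme on random partitions}\label{S:Ulam}
Fix a small $\kappa>0$. We build a net in two stages.
\begin{enumerate}
\item Take a Poisson process on $\T^d$ of intensity $(\kappa\ep)^{-d}$. Keep the points that have no other point within distance $\kappa\ep$.
\item Go through an infinite sequence of independent uniform points. Keep each one that is at distance more than $\ep$ from all points kept so far.
\end{enumerate}
Almost surely the result is a finite, $\kappa\ep$-separated and $\ep$-dense set. We use its Voronoi cells, with the points of the net as centres. The following is proved in \S\ref{pf:net}.

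\begin{prop}\label{prop:net}
If $\kappa$ is small enough, depending only on $d$, these partitions satisfy (H0)--(H2).
\end{prop}

\begin{thm}\label{thm:main}
Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\T^d$, and let the partitions satisfy (H0)--(H2). Let $r\in(\rho,1)$ not be the modulus of a resonance, and let $z_1,\dots,z_l$ be the resonances of modulus greater than $r$, listed with multiplicity. For every sufficiently large $m$ there is $\gamma>0$ such that the following hold.
\begin{enumerate}[(a)]
\item For small $\ep$, with probability at least $1-\ep^\gamma$, the operator $\mcl_\ep$ has exactly $l$ eigenvalues of modulus at least $r^m$. They can be numbered so that $|z_{j,\ep}-z_j^m|\le\ep^\gamma$.
\item Let $z\in\{z_1^m,\dots,z_l^m\}$, and let $\Pi_{z,\ep}$ be the spectral projection of $\mcl_\ep$ for a small fixed disc around $z$. For $u,v\in C^\infty(\T^d)$ and $\ep$ small, depending on $u$ and $v$,
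\[
\Pb\big(|\ip{\Pi_{z,\ep}u}v-\ip{\Pi_zu}v|\le\ep^\gamma\big)\ge1-\ep^\gamma .
\]
\end{enumerate}
\end{thm}

Taking $z=1$ and $u=1$ in (b) gives convergence of the stationary density $\Pi_{1,\ep}1$ to the SRB measure $\Pi_11$. So Theorems A and B follow.

We first fix the parameters of the proof. Choose $r_1\in(\rho,r)$ so that no resonance has modulus in $[r_1,r]$. For $\eta\in(0,1)$ put
\[
T_0=\frac{(2-\eta)\log(1/\ep)}{\log\Lambda},\qquad
T_1=\frac{(2+\eta)\log(1/\ep)}{\log\lambda},\qquad \tau=\frac{T_0}{T_1}<1 .
\]
Since $r_1>\rho$, we can fix $\eta$ so that $r_1^2J^\tau>1$. Next fix $p$ with
\[
2\lambda^{-p}<r_1,\qquad \eta p\ge10d+3\log(2/r_1)/\log\lambda,
\]
and fix $\theta\in(\lambda^{-p},2\lambda^{-p})$ as in Theorem~\ref{thm:GL}. Finally, let
\[
W=r_1^{-m},\quad s=W^2J^{-\tau m},\quad n_1=\Big\lfloor\frac{T_1}m\Big\rfloor,\quad
n_2=\Big\lfloor\frac{n_1}2\Big\rfloor,\quad n_3=\Big\lfloor\frac{\log(1/\ep)}{4dm\log\Lambda}\Big\rfloor .
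\]
The small parameter is $s$, which tends to $0$ as $m\to\infty$. The choices above give
\begin{equation}\label{eq:choices}
(\theta/r_1)^{T_1}\le\ep^{2p+10d},\qquad J^{\tau mn_2}\le J^{T_0/2}\le\ep^{-d_u}.
\end{equation}

\begin{conv}
Constants $C$ do not depend on $m$ or $\ep$, and may change from line to line. Constants $C_m$ may also depend on $m$, $u$ and $v$. All estimates are asserted for $m$ large and then for $\ep$ small, depending on $m$, $u$ and $v$. We normalize so that $|u|,|v|\le1$.
\end{conv}

Let $b^+$ be the $\ep$-neighbourhood of the box $b$, and put
\[
A(b,b')=\ep^{-d}\vol(b^+\cap F^{-1}b'^+),\qquad \pi_n(b')=\ep^d\sum_bA^n(b,b').
\]
By (H0), $P(B,B')=\ip{\mcl e_B}{1_{B'}}\le KA(b(B),b(B'))$. The three lemmas below are proved in \S\ref{pf:paths}--\S\ref{pf:traces}. The first contains all the hyperbolic geometry that we need.

\begin{lem}\label{lem:paths}
For $n\ge1$:
\begin{enumerate}[(a)]
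\item the row sums of $A^n$ are at most $C^n$;
\item $A^n(b,b')\le C^nJ^{-\tau mn}$ if $n\le n_1$;
\item $\pi_n(b')\le C^nJ^{-\tau m(n_2+n)}$ if $n\le n_2$;
\item $\tr(AH)^n\le C^n$.
\end{enumerate}
\end{lem}

For $|w|=W$, put $S=(1-w\ml)^{-1}$ and $R=w\mcl S$, and define
\[
k(B,B')=\ip{Re_B}{1_{B'}},\qquad\alpha(B)=\ip{Se_B}v,\qquad\beta(B')=\ip{Ru}{1_{B'}}.
\]
The Neumann series for $S$ diverges on this circle. The next lemma says that $S$ is nevertheless dominated by an initial segment of that series.

\begin{lem}\label{lem:res}
For $|w|=W$, the operator $S$ exists. With $b=b(B)$ and $b'=b(B')$,
\begin{gather*}
|k(B,B')|\le\sum_{n=1}^{n_1}(CW)^nA^n(b,b')+\ep^{2d},\\
|\alpha(B)|\le CW^{n_2},\qquad
|\beta(B')|\le\sum_{n=1}^{n_2}(CW)^n\pi_n(b')+\ep^{2d}.
\end{gather*}
\end{lem}

\begin{lem}\label{lem:traces}
Let $X_n=\tr\mcl_\ep^n-\tr\ml^n$. With probability at least $1-\ep$,
\[
|X_n|\le(CJ^{-m/2})^n\sqrt{\log(1/\ep)}\qquad\text{for all }1\le n\le n_3 .
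\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ \\
\textit{(I). The determinants are bounded in mean square.}
Let $|w|=W$. Apply $(\sum_{n\ge1}x_n)^2\le\sum_n2^nx_n^2$ to the bounds of Lemma~\ref{lem:res}. In each square, estimate one factor by Lemma~\ref{lem:paths}(b) or (c). We find that both $|k|^2$ and $|k(B,B')+\alpha(B)\beta(B')|^2$ are at most
\[
M(b,b')=\sum_{n\ge1}(Cs)^nA^n(b,b')+\psi(b'),
\]
where
\[
\psi(b')=Cs^{n_2}\sum_{n\ge1}(Cs)^n\pi_n(b')+CW^{2n_2}\ep^{4d}.
\]
We have $\sum_{b'}\pi_n(b')\le C^n$, and $W^{2n_2}\le\ep^{-d}$ by \eqref{eq:choices}. So $\sum_{b'}\psi(b')\to0$ as $\ep\to0$, and we may assume this sum is at most $s$. By Lemma~\ref{lem:paths}(a), the row sums of $M$ are then at most $Cs$.

To bound $\tr(MH)^j$, expand the power. Entrywise, $A^nH\le(AH)^n$, so by Lemma~\ref{lem:paths}(d) the terms not involving $\psi$ contribute at most $(Cs)^j$. In any other term, one factor has all its rows equal to $\psi$. The trace of such a term is at most $\sum\psi$ times the product of the maximal row sums of the remaining factors. Thus these terms also contribute at most $(Cs)^j$. For large $m$, Theorem~\ref{thm:det} gives
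\begin{equation}\label{eq:L2}
\Ex|\Delta(k)|^2\le2,\qquad\Ex|\Delta(k+\alpha\beta)|^2\le2 .
\end{equation}

Put $\Psi(w)=\ip{(1-w\mcl_\ep)^{-1}u}v-\ip{(1-w\ml)^{-1}u}v$. Since $1-w\mcl_\ep=(1-\Theta_\mu R)S^{-1}$, formula \eqref{eq:fred} gives
\[
\Delta(k)=\frac{\det(1-w\mcl_\ep)}{\det(1-w\ml)} .
\]
The kernel $k+\alpha\beta$ belongs to the operator $h\mapsto Rh+\ip{Sh}vRu$. By the formula for the determinant of a rank-one perturbation,
\[
\Delta(k+\alpha\beta)=\Delta(k)\big(1-\ip{S(1-\Theta_\mu R)^{-1}\Theta_\mu Ru}v\big)=\Delta(k)(1-\Psi(w)).
\]
Now define
\[
Z(w)=\chi(w)\frac{\det(1-w\mcl_\ep)}{\det(1-w\ml)},\qquad\Phi(w)=\chi(w)Z(w)\Psi(w).
\]
In the disc $|w|<\theta^{-m}$, the function $\chi/\det(1-w\ml)$ is holomorphic and has no zeros. So $Z$ is holomorphic there, and its zeros are the reciprocals of eigenvalues of $\mcl_\ep$, with multiplicity. The function $\Phi$ is holomorphic too, because $Z$ and $\chi$ cancel the poles of the two resolvents.

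On $|w|=W$ we have $Z=\chi\Delta(k)$ and $\Phi=\chi^2(\Delta(k)-\Delta(k+\alpha\beta))$. Let $\|\cdot\|_W$ be the $L^2$ norm on this circle, and put
\[
\gamma_1=\min\Big\{\frac1{12},\frac{\log(r/r_1)}{12d\log\Lambda}\Big\}.
\]
By \eqref{eq:L2} and Markov's inequality, each of the bounds
\begin{equation}\label{eq:good}
\|Z\|_W\le\ep^{-\gamma_1},\qquad\|\Phi\|_W\le\ep^{-\gamma_1}
\end{equation}
fails with probability at most $C_m\ep^{2\gamma_1}$.

\smallskip
\textit{(II). Convergence of eigenvalues.}
Suppose $\varphi$ is holomorphic on $|w|\le W$ and its Taylor coefficients of degree at most $n_3$ vanish. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:schwarz}
\sup_{|w|\le r^{-m}}|\varphi(w)|\le C_m(r_1/r)^{mn_3}\|\varphi\|_W\le C_m\ep^{3\gamma_1}\|\varphi\|_W .
\end{equation}
We work on the event where Lemma~\ref{lem:traces} and the first bound in \eqref{eq:good} hold. Let
\[
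G(w)=\exp\sum_{n\le n_3}X_nw^n/n.
\]
Since $CWJ^{-m/2}\le C\sqrt s\le1/2$, on $|w|\le W$ we have $|G|^{\pm1}\le e^{\sqrt{\log(1/\ep)}}\le\ep^{-\gamma_1/4}$.

Near $w=0$ we have $Z=\chi\exp(-\sum_nX_nw^n/n)$. So \eqref{eq:schwarz} applies to $ZG-\chi$ and gives
\begin{equation}\label{eq:ZG}
|ZG-\chi|\le\ep^{\gamma_1}\qquad\text{on }|w|\le r^{-m}.
\end{equation}
The factor $G$ has no zeros. By \eqref{eq:chi}, \eqref{eq:ZG} and Rouch\'e's theorem, $Z$ has exactly $l$ zeros in this disc. They lie within $C_m\ep^{\min(\gamma_0,\gamma_1)/l}$ of the points $z_j^{-m}$, with the right multiplicities. This proves (a).

\smallskip
\textit{(III). Convergence of projections.}
Assume also the second bound in \eqref{eq:good}. Both $\mcl_\ep$ and $\ml$ evolve densities under Markov chains that move from $x$ to within $2\ep$ of $Fx$. After $n$ steps, such a chain is within $Cn\ep\Lambda^{mn}$ of $F^nx$. Hence the $n$th Taylor coefficient of $\Psi$ is at most $C_mn\ep\Lambda^{mn}$.

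Let $\Psi_0$ be the Taylor polynomial of $\Psi$ of degree $n_3$. As $W\le\Lambda^{dm/2}$ and $\Lambda^{dmn_3}\le\ep^{-1/4}$, we get $|\Psi_0|\le\ep^{1/2}$ on $|w|\le W$. Applying \eqref{eq:schwarz} to $\Phi-\chi Z\Psi_0$ yields
\[
|\chi Z(\Psi-\Psi_0)|\le C_m\ep^{2\gamma_1}\qquad\text{on }|w|\le r^{-m}.
\]
On a small fixed contour around $1/z$, \eqref{eq:chi} and \eqref{eq:ZG} give $|\chi Z|\ge C_m^{-1}\ep^{\gamma_1/4}$. So $|\Psi|\le\ep^{\gamma_1}$ on that contour. The integral formula for spectral projections now gives $|\ip{(\Pi_{z,\ep}-\bar\Pi_z)u}v|\le C_m\ep^{\gamma_1}$. Together with Theorem~\ref{thm:GL}(iii), this proves (b) for any $\gamma<\min(\gamma_0,\gamma_1)/l$.
\end{proof}

\subsection{The Ulam scheme on square grids}
Spurious eigenvalues for automorphisms were exhibited in \cite{BK,BKL}. We show that they persist for high iterates and approach the unit circle. The mechanism is the one behind the slow mixing of the Chung-Diaconis-Graham walk for special moduli \cite{CDG}. We write $\mathrm e(x)=e^{2\pi ix}$.

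\begin{thm}\label{thm:grid}
Let $f\in SL(2,\Z)$ be hyperbolic, and let $m$ be sufficiently large. Let $P_N$ be the Ulam matrix of $F=f^m$ on the $N\times N$ grid. Then the spectral radius of $P_N$ on vectors of mean zero has upper limit $1$ as $N\to\infty$.
\end{thm}
\begin{proof}
Index the cells by $c\in(\Z/N)^2$. The chain moves from $c$ to $Fc+\lfloor Fx\rfloor$, where $x$ is uniform in $[0,1)^2$. For $y\in N^{-1}\Z^2$, the matrix $P_N$ therefore maps $\mathrm e(y\cdot c)$ to $\phi(y)\,\mathrm e(F^\top y\cdot c)$, where
\[
\phi(y)=\int_{[0,1)^2}\mathrm e(y\cdot\lfloor Fx\rfloor)\,dx=\int_{[0,1)^2}\mathrm e\big(F^\top y\cdot x-y\cdot\{Fx\}\big)\,dx .
\]
A non-zero periodic orbit of $F^\top$ on $\T^2$ consists of rational points. Whenever $N$ is a multiple of their denominators, the orbit produces an eigenvalue on vectors of mean zero. Its modulus is the geometric mean of $|\phi|$ along the orbit.

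Write $(1,1)=y^s-y^u$, with $y^s$ and $y^u$ in the stable and unstable lines of $f^\top$. Galois conjugation exchanges $y^s$ and $-y^u$, so no coordinate of either vector is an integer. The points $y_j=(F^\top)^jy^s\equiv(F^\top)^jy^u\pmod{\Z^2}$ form an orbit homoclinic to $0$. In the formula for $\phi(y_j)$, use the first representative for $j\ge0$ and the second for $j<0$. Since $\{Fx\}$ is uniformly distributed, as $m\to\infty$ we get
\[
\phi(y_0)\to\int\mathrm e(-y^s\cdot x)\,dx\ne0,\qquad
\phi(y_{-1})\to\int\mathrm e(y^u\cdot x)\,dx\ne0,\qquad
\prod_{j\ne0,-1}\phi(y_j)\to1 .
\]
Fix $m$ so large that $\prod_j\phi(y_j)\ne0$. By (F1), the segment $y_{-n},\dots,y_{n-1}$ is shadowed by an orbit of period $2n$, with error exponentially small in $n$. As $\phi$ is Lipschitz, the product of $\phi$ along this orbit converges to $\prod_j\phi(y_j)$. The geometric mean therefore tends to $1$.
\end{proof}

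\subsection{An explicit family}
The range of Theorem~\ref{thm:main} can contain resonances other than $1$. We use Blaschke products, following Slipantschuk, Bandtlow and Just \cite{SBJ}. Fix $c\in(0,1)$. For an integer $L\ge2$, define a map of $\{|x_1|=|x_2|=1\}$ by
\[
f(x_1,x_2)=\Big(x_2\,\frac{x_1^L-c}{1-cx_1^L},\ x_1\Big).
\]
In angular coordinates $Df=\left(\begin{smallmatrix}h&1\\1&0\end{smallmatrix}\right)$, with $L\frac{1-c}{1+c}\le h\le L\frac{1+c}{1-c}$. For large $L$ the cone criterion shows that $f$ is Anosov, with $\lambda,\Lambda,J$ all within a constant factor of $L$. Thus $\rho=L^{-1/2+o(1)}$.

The map extends holomorphically to the closed bidisc and fixes the origin, where the square of its derivative is $-c$ times the identity. The integral $\int\overline{x_1}\cdot(x_1\circ f^n)$ is a linear Taylor coefficient of $f^n$ at the origin. So its generating function is $1/(1+cw^2)$, and $\pm i\sqrt c$ are resonances. For large $L$ they lie outside the disc of radius $\rho$, and Ulam's method finds them.

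\section{Technical proofs}\label{S:tech}

\subsection{Proof of Proposition~\ref{prop:net}}\label{pf:net}
(H0) holds because the net is $\kappa\ep$-separated and $\ep$-dense, and (H1) is clear. For (H2) we use a percolation argument of the kind familiar in random sequential packing \cite{SPY}.

Realize the second stage by a Poisson process on $\T^d\times(0,\infty)$, read in order of the last coordinate. Let $\omega_b$ consist of the points of both stages that lie over $b$. Call a box \textbf{bad} if it contains a point at distance more than $\ep$ from all points kept in the first stage. Whether $b$ is bad depends only on the $\omega_{b'}$ with $\dist(b,b')\le2$.

The probability $p_\kappa$ of being bad tends to $0$ with $\kappa$, uniformly in $\ep$. Indeed, a box is covered by a bounded number of balls of radius $\ep/2$, and it is not bad if each of them contains a point kept in the first stage. Each such ball contains at least $C^{-1}\kappa^{-d}$ disjoint balls of radius $2\kappa\ep$. Independently, with probability bounded below, each small ball contains exactly one Poisson point, lying within $\kappa\ep$ of its centre. Such a point is kept.

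Points of the second stage are kept only in bad boxes, and two of them interact only if their boxes are equal or touch. Let $\Gamma_b$ consist of the boxes within distance $2$ of $b$, together with all bad boxes joined to one of these by a chain of touching bad boxes. The event $\Gamma_b=\Gamma$ depends only on which boxes within distance $1$ of $\Gamma$ are bad. On this event, the points of the net in $\Gamma$ are determined by the $\omega_{b'}$ with $\dist(b',\Gamma)\le3$. They in turn determine the Voronoi cells centred in $b$. This proves (i).

For (ii), let $U=\bigcup_{b\in S}\Gamma_b$. There are at most $D^g$ possible values of $U$ of size $g$. For each, at least $g-5^d|S|$ specified boxes must be bad. Among these, a fraction $9^{-d}$ can be chosen at mutual distance at least $5$, and these are bad independently. Put $p_*=1/(2De^a)$ and take $\kappa$ so small that $p_\kappa^{1/9^d}\le p_*$. Each value of $U$ then has probability at most $p_*^{\,g-5^d|S|}$. Hence $\Ex e^{a|U|}\le p_*^{-5^d|S|}\sum_{g\ge1}2^{-g}$, which is (ii). \qed

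\subsection{Proof of Lemma~\ref{lem:paths}}\label{pf:paths}
Part (a) holds because the sets $b'^+$ have bounded overlap.

For the other parts we first show that
\begin{equation}\label{eq:onestep}
A(b,b')\le C/J^u_m(y)\qquad\text{for all $y$ within $C\ep^{1/2}$ of $b$.}
\end{equation}
Take $y_0\in b$. On $b^+$, the map $F$ differs from its linearization at $y_0$ by at most $C_m\ep^2\le\ep$. So each slice of $b^+\cap F^{-1}b'^+$ parallel to $E^u(y_0)$ is sent by $DF(y_0)$ into a ball of radius $C\ep$. The slice therefore has $d_u$-volume at most $C\ep^{d_u}/J^u_m(y_0)$. Fubini's theorem gives \eqref{eq:onestep} for $y_0$. By continuity, $J^u_m(y)\le2J^u_m(y_0)$ for small $\ep$.

A \textbf{path} is a sequence $b_0,\dots,b_n$ whose weight $\prod_i A(b_i,b_{i+1})$ is positive. It gives a pseudo-orbit of $f$ with jumps at most $C\ep$, occurring at multiples of $m$. By (F1) the path has a \textbf{shadow} $x$, with $F^ix$ within $C\ep$ of $b_i$ for all $i$. By \eqref{eq:onestep} its weight is at most $C^n/J^u_{mn}(x)$. Also, at most $C^n$ paths stay within $C\ep$ of a given orbit.

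\smallskip
\textit{Part (b).} First let $mn\le T_0$. The shadows of two paths from $b$ to $b'$ are $C\ep$-close at times $0$ and $mn$. In between, their distance is at most $C\ep\Lambda^{T_0/2}=C\ep^{\eta/2}\le r_0$. By (F2), they are $C\ep$-close at all these times. So there are at most $C^n$ such paths, and $A^n(b,b')\le C^nJ^{-mn}$.

Now let $n_0=\lfloor T_0/m\rfloor<n\le n_1$. Writing $A^n=A^{n-n_0}A^{n_0}$ and using (a), we get $A^n(b,b')\le C^nJ^{m}J^{-T_0}$. Here $T_0\ge\tau mn$, and $J^m\le2^n$ for small $\ep$.

\smallskip
\textit{Part (c).} Put $T=\min(mn,\lfloor T_0/2\rfloor)$, and let $Y$ be a maximal $(mn-T,r_0/4)$-separated set. Assign to each path ending at $b'$ a point $y\in Y$ whose orbit follows the shadow to within $r_0/4$ for the first $mn-T$ steps.

Two paths with the same $y$ have shadows that are $r_0$-close throughout, since during the last $T$ steps their distance is at most $C\ep\Lambda^T\le r_0$. By (F2), the initial boxes of these paths lie within $C\ep$ of one local stable manifold, so there are at most $C\ep^{-d_s}$ of them. Again by (F2), each initial box carries at most $C^n$ of the paths, and each path has weight at most $C^nJ^{-T}/J^u_{mn-T}(y)$. Summing over $y$ with (F3),
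\[
\pi_n(b')\le C^n\ep^{d_u}J^{-T}.
\]
Finally $T\ge\tau mn-1$ for $n\le n_2$, and $\ep^{d_u}\le J^{-\tau mn_2}$ by \eqref{eq:choices}.

\smallskip
\textit{Part (d).} The trace is the sum, over cyclic sequences $(b_i,b_i')_{i\in\Z/n}$, of $e^{-h}\prod_iA(b_i,b_i')$, where $h=\sum_i\dist(b_i',b_{i+1})$. The matrix with entries $e^{-\dist/2}$ has bounded row sums. So the terms with $h\ge\ep^{-1/2}$ contribute at most $\ep^{-d}e^{-\ep^{-1/2}/2}C^n\le C^n$.

Any other non-zero term gives a periodic pseudo-orbit whose jumps are at most $C\ep^{1/2}$ and have sum at most $C\ep(n+h)$. Let $x\in\Fix F^n$ be its shadow. Let $h'$ be the sum over $i$ of the distances, in box units, from $b_i$ to the box of $F^ix$ and from $b_i'$ to the box of $F^{i+1}x$. By (F1), $h'\le C(n+h)$. By \eqref{eq:onestep}, the term is at most $C^ne^{-h'/C}/J^u_{mn}(x)$. For fixed $x$, the sum of $e^{-h'/C}$ over all sequences is at most $C^n$. Summing over $x$ with (F3) finishes the proof. \qed

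\subsection{Proof of Lemma~\ref{lem:res}}\label{pf:res}
Write $\chi(w)=\sum_ic_iw^i$. On $|w|=W$, we have $|w\bar z_j|\to(|z_j|/r_1)^m$ as $\ep\to0$. No $|z_j|$ equals $r_1$, and $l'$ does not depend on $m$. So for large $m$ and small $\ep$,
\begin{equation}\label{eq:ratio}
1\le\sum_i|c_i|W^i\le\prod_j(1+W|\bar z_j|)\le2|\chi(w)|.
\end{equation}
In particular, $S$ exists. For $h,g\in L^2$ and small $w$,
\begin{equation}\label{eq:series}
\chi(w)\ip{Sh}g=\sum_{n\ge0}w^n\ip{D_nh}g,\qquad D_n=\sum_{i\le n}c_i\ml^{n-i}.
\end{equation}
For $n\ge l'$ we have $D_n=\ml^{n-l'}\prod_j(\ml-\bar z_j)$, and the product annihilates the range of $\bar\Pi$.

By Lemma~\ref{lem:Q} and the embedding $H^{p+d}\subset C^p$, both $\ml^{p+d}$ and its adjoint map $L^2$ to $C^p$ with norm at most $C_m\ep^{-p-d}$. Splitting off these two factors and using Theorem~\ref{thm:GL}(ii), we obtain
\begin{equation}\label{eq:tail}
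|\ip{D_nh}g|\le C_m\theta^{mn}\ep^{-2(p+d)}\|h\|_2\|g\|_2\qquad(n\ge l'+2p+2d).
\end{equation}
If $h$ or $g$ is a fixed smooth function, only one smoothing factor is needed, and the power of $\ep$ improves to $\ep^{-p-d}$. By \eqref{eq:tail} and analytic continuation, \eqref{eq:series} remains valid on $|w|=W$.

We apply this to three pairs $(h,g)$, splitting the series at an index $n_*$:
\[
(e_B,\,1_{B'}\circ F)\text{ with }n_*=n_1,\qquad
(e_B,\,v)\text{ and }(u,\,1_{B'}\circ F)\text{ with }n_*=n_2 .
\]
We have $\|e_B\|_2\le C\ep^{-d/2}$. By \eqref{eq:choices} and \eqref{eq:tail}, the terms with $n\ge n_*$ sum to at most $C_m\ep^{3d}$ in each case. For the terms with $n<n_*$ we use positivity of $\ml$ and \eqref{eq:ratio}. The outcome is
\[
|\ip{Sh}g|\le2\sum_{n<n_*}W^n\ip{\ml^n|h|}{|g|}+C_m\ep^{3d}.
\]
For $(h,g)=(e_B,v)$, each bracket is at most $1$, which bounds $\alpha$. For $k$, note that
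\[
\ip{\mcl\ml^{n-1}e_B}{1_{B'}}=\int P(B,B_1)\cdots P(B_{n-1},B')\,d\nu^{\otimes(n-1)}\le C^nA^n(b,b').
\]
For $\beta$, use $|u|\le1=\int\vol(B)\,e_B\,d\nu(B)$ and integrate the last inequality. This gives $\ip{\mcl\ml^{n-1}|u|}{1_{B'}}\le C^n\pi_n(b')$. The extra factor $w$ in $R$ accounts for the shift of index in the statement. \qed

\subsection{Proof of Lemma~\ref{lem:traces}}\label{pf:traces}
Fix $n\le n_3$. The traces of $\mcl_\ep^n$ and $\ml^n$ are the integrals of $\prod_{i\in\Z/n}P(B_i,B_{i+1})$ against $\xi^{\otimes n}$ and $\nu^{\otimes n}$. By (F1), the integrand vanishes unless there is $x\in\Fix F^n$ with every $B_i$ centred within $C\ep$ of $F^ix$. By (F3), distinct points of $\Fix F^n$ are at distance at least $C^{-1}\Lambda^{-mn}\ge C^{-1}\ep^{1/4}$, so $x$ is unique. The two traces therefore split as $\sum_xY_x$ and $\sum_x\bar Y_x$. We have $Y_{Fx}=Y_x$ and, by \eqref{eq:onestep},
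\[
0\le Y_x,\bar Y_x\le C^n/J^u_{mn}(x).
\]

If $x$ has minimal period $j<n$ under $F$, then $j\le n/2$ and $J^u_{mn}(x)\ge C^{-1}J^{mn/2}J^u_{mj}(x)$. By (F3), all such points together contribute at most $(CJ^{-m/2})^n$ to $|X_n|$.

It remains to treat points of minimal period $n$. Let $\xi'$ be obtained from $\xi$ by deleting $\xi_b$ whenever $|\Gamma_b|>\ep^{-1/2}$, and define $Y_x'$ using $\xi'$. By (H2), $\xi'=\xi$ outside an event of probability $K\ep^{-d}e^{-\ep^{-1/2}}$. Moreover $\xi_b'$ depends only on the $\omega_{b'}$ with $b'$ within Euclidean distance $C\ep^{1/2}$ of $b$. So the restrictions of $\xi'$ near distinct points of $\Fix F^n$ are independent. This has two consequences.

First, $\Ex Y_x'$ is the integral against $(\Ex\xi')^{\otimes n}$. It differs from $\bar Y_x$ by at most $C^ne^{-\ep^{-1/2}}/J^u_{mn}(x)$. By (F3), the sum of these differences is at most $(CJ^{-m/2})^n$.

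Second, the variables $nY_x'$, one for each orbit, are independent. The sum of the squares of their ranges is at most
\[
nC^{n}\sum_{x\in\Fix F^n}J^u_{mn}(x)^{-2}\le(CJ^{-m})^n .
\]
By Hoeffding's inequality, their sum is within $(CJ^{-m/2})^n\sqrt{\log(1/\ep)}$ of its mean, except with probability $2\ep^2$. A union bound over $n\le n_3$ completes the proof. \qed

\end{document}
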